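\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\fg}{\mathfrak g}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cW}{\mathcal W}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\tW}{\widetilde W}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\SL}{\operatorname{SL}}

\begin{document}

\title[Fourier coefficients of the $\nabla^6R^4$ coupling on $E_8$]{Fourier coefficients of the $\nabla^6R^4$ coupling on $E_8$\\ and the index of $1/8$-BPS black holes}
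\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\eta$ be the spherical minimal automorphic form on the split group $E_8$. We prove that the equation $(\nabla^2+198)\cE=-\eta^2$, which governs the $\nabla^6R^4$ coupling of string theory in three dimensions, has exactly one square-integrable automorphic solution. We then analyze its generic Fourier coefficients along the Heisenberg parabolic. For every primitive character with positive quartic invariant, the leading term is a universal function times an explicit divisor sum of coefficients of the weak Jacobi form $\phi_{-2,1}$. This sum extends the microscopic index of $1/8$-BPS black holes found by Maldacena--Moore--Strominger and Sen. For primitive characters whose quartic invariant is negative and not minus a square, the leading term vanishes. This confirms, for primitive charges, the conjecture that the black hole indices of $\mathcal N=8$ string theory are Fourier coefficients of an automorphic function on $E_8$.
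\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}
Let $G=E_8(\R)$ be the split real group, $\fg$ its Lie algebra, $\Gamma=E_8(\Z)$, and $K$ the standard maximal compact subgroup. We normalize the invariant form $B$ on $\fg$ so that roots have squared length two, and write $\nabla^2$ for one half of the Casimir operator. Let $\Lambda_1,\dots,\Lambda_8$ be the fundamental weights in Bourbaki numbering and $\rho$ their sum. The Eisenstein series
\[
\eta=2\zeta(3)E(3\Lambda_1-\rho)
\]
is a real function on $\Gamma\backslash G/K$ that generates the minimal automorphic representation \cite{GRS,GMV}.

Gourevitch, Gustafsson, Kleinschmidt, Persson and Sahi \cite{GGKPS} reduced the Fourier expansions of minimal and next-to-minimal automorphic functions to Whittaker coefficients. These functions are attached to the nilpotent orbits $A_1$ and $2A_1$, and give the $R^4$ and $\nabla^4R^4$ couplings of string theory. The next coupling, $\nabla^6R^4$, is not an eigenfunction of $\nabla^2$. It should be a function $\cE$ on $\Gamma\backslash G/K$ satisfying
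\begin{equation}\label{=Poisson}
(\nabla^2+198)\,\cE=-\eta^2 ,
\end{equation}
see \cite[(1.5)]{BKP}. Its generic Fourier coefficients along the Heisenberg parabolic are attached to the orbit $A_2$, which lies outside the range of \cite{GGKPS}.

These coefficients are the subject of a conjecture that goes back to \cite{Pio,GNPW} and is formulated for $\cE$ in \cite[\S1]{BP}: they should be weighted by the index that counts microstates of $1/8$-BPS black holes in four dimensions. Bossard, Kleinschmidt and Pioline \cite{BKP} obtained evidence for this from a proposed two-loop formula for $\cE$, see \S\ref{subsec:compar}.

In this paper we construct $\cE$ and prove the conjecture for primitive charges. We use only equation \eqref{=Poisson} and square-integrability. The generic coefficients of $\eta^2$ turn out to be series of Kloosterman sums, and $\nabla^2$ acts on their archimedean factors as a Bessel operator in the modulus. Inverting this operator produces the Rademacher series of the index.

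\subsection{Fourier coefficients along the Heisenberg parabolic}
Let $(Z,H,\bar Z)$ be the standard $\mathfrak{sl}_2$-triple of the highest root, and $\fg=\bigoplus_{|j|\le2}\fg_j$ the grading by $\ad(H)$. The Heisenberg group $U=\exp(\fg_1\oplus\fg_2)$ is normalized by $E_7(\R)$ and by $a_R=\exp((\log R)H)$, $R>0$.

We write the elements of $\fg_1$ as $X_Q$, where
\[
Q=(a_0,a,b,b_0)\in\R\oplus\R^{27}\oplus\R^{27}\oplus\R
\]
are coordinates in a Chevalley basis, with signs fixed in \S\ref{subsec:min}. The symplectic form and the quartic invariant are defined by
\begin{equation}\label{=Delta}
[X_Q,X_{Q'}]=\langle Q,Q'\rangle Z,\qquad \ad(X_Q)^4\bar Z=-6\Delta(Q)Z .
\end{equation}
We call $Q\in\Z^{56}$ a \emph{charge}. By \cite{Kru}, every primitive charge is $E_7(\Z)$-conjugate to one of the form
\begin{equation}\label{=normal}
Q=(1,0,b,n),\qquad \Delta(Q)=4N(b)-n^2 .
\end{equation}
Here $N$ is the $E_6$-invariant cubic form on $\Z^{27}$. We denote its gradient at $b$ by $b^\#$.

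Put $e(t)=e^{2\pi it}$ and $\chi_Q(\exp(X_q+zZ))=e(\langle Q,q\rangle)$. The Fourier coefficient of a function $F$ on $U(\Z)\backslash G$ with respect to a charge $Q$ is
\[
\cF_Q[F](g)=\int_{U(\Z)\backslash U}F(ug)\chi_Q(u)^{-1}\,du .
\]

\subsection{Statement of Theorem \ref{thm:A}}

\begin{maintheorem}\label{thm:A}
The function $\eta^2$ is square-integrable, and \eqref{=Poisson} has exactly one solution $\cE\in L^2(\Gamma\backslash G/K)$. This solution is smooth.
\end{maintheorem}

From now on $\cE$ denotes this solution.

\subsection{Statement of Theorem \ref{thm:B}}
For $c\ge1$ and $\Delta=4m-r^2$ with $m,r\in\Z$, let
\[
S_c(\Delta)=\sum_{d\in(\Z/c)^\times}\ \sum_{l\in\Z/c}
e\Big(\frac{d(l^2+l)+\bar dm+rl}{c}+\frac r{2c}\Big),\qquad d\bar d\equiv1\pmod c ,
\]
be the Kloosterman sum of Jacobi forms of index one \cite[II.2]{GKZ}. The substitutions $l\mapsto l-\bar d$ and $d\mapsto-d$ show that it depends only on $\Delta$ and is real. For $s\geq1$ and $b\in\Z^{27}$ put
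\begin{equation}\label{=sigma}
\sigma(s,b)=\sum_{\delta\mid s,\ \ \delta\mid b,\ \ \delta s\mid b^\#,\ \ \delta s^2\mid N(b)}\delta^4 .
\end{equation}

Let $\varphi$ be the spherical matrix coefficient of the minimal representation of $G$, normalized as in \S\ref{subsec:min}. For real $k>0$ define
\begin{equation}\label{=W}
W(k,Q;g)=\int_\R\varphi\big(g^{-1}\exp(X_{Q/k}+zZ)g\big)e(-kz)\,dz,\qquad \tW=k^{-27/2}W .
\end{equation}

\begin{maintheorem}\label{thm:B}
Let $Q$ be a charge and $\Delta=\Delta(Q)$. Assume that $-\Delta$ is not a square.
\begin{enumerate}[(i)]
\item There are numbers $w(k,Q)=O(k^{18})$, depending only on $k$ and the $E_7(\Z)$-orbit of $Q$, such that
\[
\cF_Q[\eta^2](g)=2\sum_{k\ge1}w(k,Q)\,W(k,Q;g).
\]
\item If $Q=(1,0,b,n)$ then
\[
w(k,Q)=k^{-15}\sum_{s\mid\gcd(k,n)}s^6\,\sigma(s,b)\,S_{k/s}(\Delta/s^2).
\]
\item We have $\big(\nabla^2+(29/2)^2\big)\tW=\cL\tW$, where $\cL=(k\partial_k)^2-\pi^2\Delta/k^2$.
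\end{enumerate}
\end{maintheorem}

\subsection{Statements of Theorems \ref{thm:C} and \ref{thm:D}}
Let
\[
\phi_{-2,1}(\tau,z)=\sum_{m,r}\hat c(4m-r^2)\,e(m\tau+rz)
\]
be the weak Jacobi form of weight $-2$ and index $1$ with $\hat c(-1)=1$, see \cite[\S9]{EZ}. Thus $\hat c(0)=-2$, $\hat c(3)=8$, $\hat c(4)=-12$, $\hat c(7)=39$ and $\hat c(8)=-56$. For $\Delta=\Delta(Q)>0$ define
\begin{equation}\label{=profile}
\cW_Q(g)=\frac{\sqrt2}{\pi}\,\Delta^{7/4}\int_0^\infty K_{7/2}\Big(\frac{\pi\sqrt\Delta}{k}\Big)\tW(k,Q;g)\,\frac{dk}k .
\end{equation}
This function is purely archimedean. Our main result is the following.

\begin{maintheorem}\label{thm:C}
Let $Q$ be a charge with $\Delta=\Delta(Q)>0$, and let $m$ range over $E_7(\R)$.
\begin{enumerate}[(i)]
\item We have $(\nabla^2+198)\cW_Q=0$, and $R^{-22}\cW_Q(a_Rm)$ depends only on the vector $Rm^{-1}Q$. There is $m_Q\in E_7(\R)$ such that $\cW_Q(a_Rm_Q)>0$ and
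\[
\log\cW_Q(a_Rm_Q)=-4\sqrt2\,\pi\Delta^{1/4}R+O_Q(\log R),\qquad R\to\infty .
\]
\item There is a unique number $\mu(Q)$ such that, uniformly in $m$ and $R\ge1$,
\[
\cF_Q[\cE](a_Rm)=-\mu(Q)\,\cW_Q(a_Rm)+O_Q\big(e^{-4\pi R^2}\big).
\]
\item If $Q$ is primitive and $E_7(\Z)$-conjugate to $(1,0,b,n)$, then
\begin{equation}\label{=mu}
\mu(Q)=\sum_{s\mid n}s\,\sigma(s,b)\,\hat c(\Delta/s^2).
\end{equation}
\end{enumerate}
\end{maintheorem}

The sum \eqref{=mu} is finite, since its non-zero terms have $s^2\mid\Delta$. For the other sign of $\Delta$ only the Gaussian term is left.

\begin{maintheorem}\label{thm:D}
Let $Q$ be a primitive charge such that $-\Delta(Q)$ is positive and not a square. Then $\cF_Q[\cE](a_Rm)=O_Q(e^{-4\pi R^2})$, uniformly in $m\in E_7(\R)$ and $R\ge1$.
\end{maintheorem}

\begin{remark}
The error terms in both theorems are given by an explicit series, see Proposition~\ref{prop:res}. For imprimitive $Q$ we obtain $\mu(Q)$ by analytic continuation of a series, but not in closed form. We do not treat charges for which $-\Delta(Q)$ is a square.
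\end{remark}

\subsection{Motivation from string theory}
Type II string theory on $T^6\times S^1$ has moduli space $\Gamma\backslash G/K$, and $R$ is the radius of the circle. The predicted growth of the $\nabla^6R^4$ coupling is $R^{22}$, while the threshold for square-integrability in this direction is $R^{29}$. This motivates our choice of boundary condition for \eqref{=Poisson}.

A four-dimensional black hole of charge $Q$ and mass $M$ that winds around the circle should contribute a term of size $e^{-2\pi RM}$ to $\cF_Q[\cE]$. Supersymmetric black holes with a smooth horizon have $\Delta(Q)>0$. The point $m_Q$ is their attractor point, where $M=2\sqrt2\Delta^{1/4}$, in agreement with Theorem~\ref{thm:C}(i).

If $\gcd(b,n)=1$ then only $\delta=1$ contributes to \eqref{=mu}. In this case $(-1)^{\Delta+1}\mu(Q)$ is the index obtained from D-brane bound states in \cite{MMS,SSY,Sen}. For all primitive $Q$, formula \eqref{=mu} and Lemma~\ref{lem:Rad} give
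\[
(-1)^{\Delta+1}\mu(Q)\sim\Delta^{-2}e^{\pi\sqrt\Delta}\qquad(\Delta\to\infty),
\]
and $\pi\sqrt\Delta$ is the Bekenstein--Hawking entropy. This growth is compatible with square-integrability because the error term depends on $Q$. Theorem~\ref{thm:D} says that the non-supersymmetric charges it covers give no such contribution. The exponent $4\pi R^2$ is the action of a pair of Taub--NUT instantons of opposite unit charges.

\subsection{Structure of the paper}
In \S\ref{sec:prel} we recall the Schr\"odinger model of the minimal representation, derive a quadratic relation in it, and collect the spectral and modular facts that we need. In \S\ref{sec:AB} we prove Theorems~\ref{thm:A} and~\ref{thm:B}. In \S\ref{sec:CD} we compute the Fourier coefficients of $(\lambda-\nabla^2)^{-1}\eta^2$ for large $\lambda$ and continue them to $\lambda=-198$, which gives Theorems~\ref{thm:C} and~\ref{thm:D}. In \S\ref{sec:ex} we give examples and compare with the literature.

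\section{Definitions and preliminaries}\label{sec:prel}

\subsection{The minimal representation}\label{subsec:min}
Let $\psi=\prod_v\psi_v$ be the character of $\A/\Q$ with $\psi_\infty=e$. We use the following results of Kazhdan and Polishchuk \cite{KP}, whose cubic form $I$ is our $-N$.

The coordinates on $\fg_1$ can be chosen so that the minimal representation $\Pi_v$ of $E_8(\Q_v)$ acts unitarily on $L^2(\Q_v^\times\times\Q_v^{28},dy\,d\xi)$, with
\begin{equation}\label{=Schr}
\Pi_v(\exp(X_Q+zZ))f(y,\xi)=\psi_v\big(zy+\mathbf b\cdot(\xi+\tfrac12y\mathbf a)\big)f(y,\xi+y\mathbf a).
\end{equation}
Here $\xi=(x_0,x)$, $\mathbf a=(a_0,a)$ and $\mathbf b=(b_0,b)$.

At a prime $p$ the spherical vector is given, for $|y|_p\le|x_0|_p$, by
\begin{equation}\label{=KP}
f_p(y,x_0,x)=\psi_p\Big(\frac{N(x)}{yx_0}\Big)|x_0|_p^{-5}\,(1+p^4+\dots+p^{4j}).
\end{equation}
Here $j$ is the least valuation of an entry of $(x_0,x,x^\#/x_0,N(x)/x_0^2)$, and the value is zero if $j<0$. The function $f_p$ is periodic in $\xi$ modulo $y\Z_p^{28}$, so \eqref{=KP} determines it. A Weyl group representative acts by a Fourier transform, and therefore
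\begin{equation}\label{=Four}
f_p(y,\xi)=|y|_p^{-14}\int f_p(y,\xi')\psi_p(\xi\cdot\xi'/y)\,d\xi' .
\end{equation}

Up to a scalar, the automorphic functional on $\Pi=\bigotimes\Pi_v$ is the sum over $\Q^\times\times\Q^{28}$ plus a functional invariant under the adelic center of $U$. Write $\eta=\sum_{k\in\Z}\eta_k$, where $\eta_k(\exp(zZ)g)=e(kz)\eta_k(g)$. Then there is a $K$-fixed vector $f_\infty\ne0$ such that $f=\bigotimes f_v$ satisfies
\begin{equation}\label{=etak}
\eta_k(g)=\sum_{\xi\in\Q^{28}}\Pi(g)f(k,\xi),\qquad k\neq0 .
\end{equation}
We set $\varphi(g)=(\Pi_\infty(g)f_\infty,f_\infty)$.

Let $C$ be the cone of those $Q$ for which $X_Q$ is minimal or zero. By \cite[Theorem A(iii)]{GGKPS}, $\cF_Q[\eta]=0$ for $Q\notin C$. We have
\begin{equation}\label{=sumC}
\Delta(Q_1+Q_2)=-\langle Q_1,Q_2\rangle^2\qquad\text{for }Q_1,Q_2\in C.
\end{equation}
Indeed, a generic pair is conjugate over $\C$ to $(a_0,0,0,0),(0,0,0,b_0)$, and for this pair \eqref{=sumC} is a computation in $\mathfrak{sl}_3$. By \cite{KP}, $C$ contains the vectors $(1,\pm x,-x^\#,\pm N(x))$. Thus $\Delta(1,0,-x^\#,0)=-4N(x)^2=4N(-x^\#)$, which shows that the signs of $N$ in \eqref{=normal} and \eqref{=KP} agree.

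\subsection{A quadratic relation}
Let $T_i,T^i$ be dual bases of $\fg$. The annihilator of $\Pi_\infty$ is the Joseph ideal, whose associated graded ideal is the ideal of the minimal orbit \cite{BJ}. The Casimir $\sum T^iT_i$ acts by $|3\Lambda_1-\rho|^2-|\rho|^2=380-620=-240$.

\begin{lemma}\label{lem:quad}
For every $Y\in\fg$, the following identity holds in $\Pi_\infty$:
\[
\sum_i[Y,T^i][Y,T_i]=2Y^2+60B(Y,Y).
\]
\end{lemma}

\begin{proof}
A minimal nilpotent $X$ satisfies $[X,[X,Y]]=-2B(X,Y)X$, and hence $B([Y,X],[Y,X])=2B(X,Y)^2$. Thus the symbol of $\sum[Y,T^i][Y,T_i]-2Y^2$ vanishes on the minimal orbit. Modulo the Joseph ideal, this expression therefore defines an equivariant map $S^2\fg\to\C\oplus\fg_\C$. Since $\fg$ does not occur in $S^2\fg$, it equals $\kappa B(Y,Y)$ for a constant $\kappa$. The Casimir acts on $\fg$ by $60$. Taking the trace in $Y$ gives $(-60-2)(-240)=248\kappa$, so $\kappa=60$.
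\end{proof}

\subsection{The spectrum of the Laplacian}
The next statement follows from the classification of spherical unitary parameters by Barbasch and Ciubotaru.

\begin{prop}[\cite{BC}, {\cite[\S6]{BCP}}]\label{prop:gap}
For any discrete subgroup $\Gamma'\subset G$, the spectrum of $\nabla^2$ on $L^2(\Gamma'\backslash G/K)$ is contained in $\{0,-120,-180\}\cup(-\infty,-210]$.
\end{prop}

\begin{proof}
On an irreducible unitary spherical representation with parameter $\chi$, the operator $\nabla^2$ acts by $\frac12((\chi,\chi)-620)$.

If $\chi$ is real, it occurs in the table for $E_8$ in \cite[\S6]{BCP}, which gives necessary conditions for unitarity for the split real group. The entries are indexed by nilpotent orbits of the dual Lie algebra. The orbits $E_8$, $E_8(a_1)$ and $E_8(a_2)$ give $(\chi,\chi)=620$, $380$ and $260$. All other entries have $(\chi,\chi)\le200$. The extreme case is $E_8(a_3)$, at the end of the complementary series attached to $E_7$.

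If $\chi$ is not real, the representation is unitarily induced from a proper Levi subgroup \cite[Theorem 16.10]{Kna}. Then $(\chi,\chi)\le|\operatorname{Re}\chi|^2\le|\rho_{E_7}|^2=399/2$.
\end{proof}

\subsection{Rademacher series}
The following identities are known, see \cite{BR,DGM}. We include a proof to fix the normalization.

\begin{lemma}\label{lem:Rad}
Let $\Delta\equiv0,3\pmod 4$. Then
\begin{align*}
\sum_{c\ge1}c^{-3/2}S_c(\Delta)\,I_{7/2}\big(\pi\sqrt\Delta/c\big)&=-\frac{\Delta^{7/4}}{\sqrt2\,\pi}\,\hat c(\Delta)&&\text{if }\Delta>0,\\
\sum_{c\ge1}c^{-3/2}S_c(\Delta)\,J_{7/2}\big(\pi\sqrt{|\Delta|}/c\big)&=0&&\text{if }\Delta<-1 .
\end{align*}
\end{lemma}

\begin{proof}
Put $h(\tau)=\Gamma(7/2)^{-1}\int_0^{\pi\operatorname{Im}\tau}e^{-t}t^{5/2}dt$ and consider the absolutely convergent series
\[
P=\sum_{\gamma\in\Gamma_\infty\backslash\SL_2(\Z)}\Big(h(\tau)\sum_{l\in\Z}e\big((l^2+l)\tau+(2l+1)z\big)\Big)\Big|_{-2,1}\gamma ,
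\]
where $\Gamma_\infty$ is the group of upper triangular matrices. Unfold the terms whose lower left entry is $c>0$, and evaluate the Gaussian integral in $z$. Their contribution to the coefficient of $e(m\tau+rz)$, with $\Delta=4m-r^2$, is
\[
-\frac{c^2S_c(\Delta)}{\sqrt2}\int_{\tau+\R}(t/i)^{5/2}\,h\Big(\frac{-1}{c^2t}\Big)e\Big(\frac1{4c^2t}-\frac{\Delta t}4\Big)dt .
\]
This is the integral in the expansion of Maass--Poincar\'e series of weight $-5/2$, see \cite[\S1.3]{Bru}. For $\Delta>0$ it equals $2\pi(c\sqrt\Delta)^{-7/2}I_{7/2}(\pi\sqrt\Delta/c)$. For $\Delta<0$ it is
\[
c^{-7/2}J_{7/2}\big(\pi\sqrt{|\Delta|}/c\big)\,\Gamma\big(7/2,\pi|\Delta|\operatorname{Im}\tau\big)
\]
times a non-zero factor depending only on $\Delta$.

The theta decomposition of $P$ is a harmonic Maass form of weight $-5/2$. Its shadow is a cusp form in Kohnen's plus space of weight $9/2$, and this space is isomorphic to $S_8(\SL_2(\Z))=0$ by \cite{Koh}. Hence the non-holomorphic terms vanish, which is the second identity. Thus $P$ is a weak Jacobi form with coefficient $1$ at $\Delta=-1$. By \cite[\S9]{EZ} it equals $\phi_{-2,1}$, which is the first identity.
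\end{proof}

\section{Proof of Theorems \ref{thm:A} and \ref{thm:B}}\label{sec:AB}

\subsection{Proof of Theorem \ref{thm:A}}
The constant term of $\eta$ along the Borel subgroup is a finite sum of exponentials $e^{\lambda}$ times polynomials on the Cartan subalgebra. On this constant term $X_\alpha X_{-\alpha}+X_{-\alpha}X_\alpha$ acts as $-\alpha^\vee$ for $\alpha>0$. Lemma~\ref{lem:quad} with $Y=\Lambda_i$ therefore gives
\[
\sum_{\alpha>0}(\alpha,\Lambda_i)^2(\alpha,\lambda)=2(\lambda,\Lambda_i)^2+60|\Lambda_i|^2
\]
for each exponent $\lambda$. The vector $\sum_{\alpha>0}(\alpha,\Lambda_i)^2\alpha$ is fixed by all simple reflections but the $i$th, so it is proportional to $\Lambda_i$. With $t_i=\sum_{\alpha>0}(\alpha,\Lambda_i)^3$, we see that $x=(\lambda,\Lambda_i)$ is a root of
\[
2x^2-t_i|\Lambda_i|^{-2}x+60|\Lambda_i|^2 .
\]
The values are as follows.
\[
\begin{array}{c|cccccccc}
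i&1&2&3&4&5&6&7&8\\\hline
|\Lambda_i|^2&4&8&14&30&20&12&6&2\\
t_i&176&496&1148&3600&1960&912&324&64\\
x&10,12&15,16&20,21&30&24,25&18,20&12,15&6,10\\
(\rho,\Lambda_i)&46&68&91&135&110&84&57&29
\end{array}
\]
In every case $(4\lambda-2\rho,\Lambda_i)<0$. The cuspidal support of $\eta$ is the Borel subgroup. By \cite[Lemma I.4.1]{MW}, $\eta$ is thus bounded on a Siegel set by $\sum_\lambda e^\lambda$ times a polynomial. The Haar measure has density $e^{-2\rho}$, so $\eta\in L^4(\Gamma\backslash G)$.

The operator $\nabla^2$ is essentially self-adjoint, and $-198$ is outside its spectrum by Proposition~\ref{prop:gap}. This gives existence and uniqueness of $\cE$. Smoothness follows from elliptic regularity.\qed

\subsection{Proof of Theorem \ref{thm:B}(i)}
Since $\eta$ is real, $\eta_{-k}=\overline{\eta_k}$. Integration over the center of $U$ gives
\[
\cF_Q[\eta^2]=\cF_Q[\eta_0^2]+2\sum_{k\ge1}\cF_Q[|\eta_k|^2].
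\]
By \eqref{=sumC}, $Q$ is not a sum of two charges in $C$, so the first term vanishes.

Let $k\geq1$ and $\gamma=\exp(X_{Q/k})\in U(\Q)$. For adelic $u$ we have $\eta_k(ug)=\eta_k(\gamma ug)=\chi_Q(u)\eta_k(u\gamma g)$. Hence, by \eqref{=Schr}, \eqref{=etak} and Parseval's formula,
\begin{align*}
\cF_Q[|\eta_k|^2](g)&=\int_{U(\Q)\backslash U(\A)}\eta_k(u\gamma g)\overline{\eta_k(ug)}\,du\\
&=\int_{\A^{28}}\Pi(\gamma g)f(k,\xi)\,\overline{\Pi(g)f(k,\xi)}\,d\xi .
\end{align*}
For $g\in G$, the finite part of this integral is
\begin{equation}\label{=w}
w(k,Q):=k^{-28}\sum_{\xi\in(\Z/k)^{28}}e\Big(-\frac{\mathbf b\cdot(\xi+\mathbf a/2)}k\Big)f_0(k,\xi+\mathbf a)\,\overline{f_0(k,\xi)},
\end{equation}
where $f_0=\prod_pf_p$. It is $E_7(\Z)$-invariant in $Q$ because $f_0$ is spherical. It is $O(k^{18})$ because $|f_0(k,\xi)|\le\zeta(4)k^9$.

Smooth vectors of $\Pi_\infty$ are smooth functions of $y\ne0$ with values in the Schwartz space of $\R^{28}$. By Fourier inversion in $z$, the archimedean part of the integral is therefore $W(k,Q;g)$, and this function is smooth. We have shown that
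\begin{equation}\label{=single}
\cF_Q[|\eta_k|^2](g)=w(k,Q)W(k,Q;g),
\end{equation}
which proves (i). The Cauchy--Schwarz inequality also gives
\begin{equation}\label{=CS}
|W(k,Q;g)|\le W(k,0;g)\qquad\text{for all real }k>0.
\end{equation}

\subsection{Proof of Theorem \ref{thm:B}(ii)}
Write $k=sc$ and $t=sd$ with $\gcd(c,d)=1$. Multiplying \eqref{=KP} over all primes gives
\begin{equation}\label{=f0}
f_0(k,t,x)=s^5\sigma(s,x)\,e\Big(-\frac{\bar d\,N(x)}{s^2c}\Big).
\end{equation}

\begin{lemma}\label{lem:prod}
For $l\in\Z$ we have $f_0(k,l+1,x)\overline{f_0(k,l,x)}=f_0(k,-l(l+1),x)$.
\end{lemma}

\begin{proof}
It suffices to check this at a prime $p\mid k$. One of $l$ and $l+1$ is a unit. Changing $l$ modulo $k$, we may assume that the other has absolute value at least $|k|_p$. Then \eqref{=KP} applies to all three functions. The modulus of \eqref{=KP} depends on $x_0$ only through $|x_0|_p$, and for a unit $x_0$ it is the characteristic function of $\Z_p^{27}$. So the moduli of the two sides agree. The phases agree because $\frac1{l+1}-\frac1l=-\frac1{l(l+1)}$.
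\end{proof}

For $Q=(1,0,b,n)$, formula \eqref{=w} and Lemma~\ref{lem:prod} give
\[
w(k,Q)=k^{-28}\sum_{l\in\Z/k}e\Big(-\frac{n(l+\frac12)}k\Big)\sum_{x\in(\Z/k)^{27}}f_0(k,-l(l+1),x)\,e\Big(-\frac{b\cdot x}k\Big).
\]
Inverting \eqref{=Four} in the variable $x_0$ alone, we get for every $t'$
\[
\sum_{x\in(\Z/k)^{27}}f_0(k,t',x)\,e\Big(-\frac{b\cdot x}k\Big)=k^{13}\sum_{t\in\Z/k}f_0(k,t,b)\,e\Big(\frac{tt'}k\Big).
\]
Therefore
\[
w(k,Q)=k^{-15}\sum_{t,l\in\Z/k}f_0(k,t,b)\,e\Big(-\frac{t(l^2+l)+n(l+\frac12)}k\Big).
\]
Group the terms according to $s=\gcd(k,t)$ and insert \eqref{=f0}. The shift $l\mapsto l+c$ shows that the sum over $l$ vanishes unless $s\mid n$. In that case it is $s$ times a sum over $\Z/c$. The remaining sum over $d$ and $l$ is the complex conjugate of $S_c(4m-r^2)$, with $m=N(b)/s^2$ and $r=n/s$. This sum is real and $4m-r^2=\Delta/s^2$, so (ii) follows.

\subsection{Proof of Theorem \ref{thm:B}(iii)}
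Put $Y=X_q+zZ$, $u=\Pi_\infty(\exp Y)$, $v=\Pi_\infty(g)f_\infty$ and $\Phi(q,z;g)=(uv,v)$. By the Leibniz rule and unitarity,
\begin{equation}\label{=Leib}
\nabla^2\Phi=-240\Phi+\sum_i(uT_iv,T^iv)=-240\Phi-\Big(u\sum_i(e^{-\ad Y}T^i)T_i\,v,\,v\Big).
\end{equation}
We compute the operators $C_j=\sum_i(\ad(Y)^jT^i)T_i$. We have $C_0=-240$, and $C_j=0$ for $j\geq5$.

For odd $j$ the tensor $\sum\ad(Y)^jT^i\otimes T_i$ is antisymmetric, so $C_j=\frac12\sum[\ad(Y)^jT^i,T_i]$. This gives $C_1=30Y$. It also gives $C_3=0$, since $\fg$ has no elements of degree at least three.

Since $B(Y,Y)=0$, Lemma~\ref{lem:quad} gives $C_2=-2Y^2$. Finally, $\ad(Y)^4=\ad(X_q)^4$ vanishes on $\fg_j$ for $j>-2$, and \eqref{=Delta} gives $C_4=-6\Delta(q)Z^2$.

Substituting in \eqref{=Leib}, we obtain
\[
\nabla^2\Phi=\big(u(Y^2+30Y+\tfrac14\Delta(q)Z^2)v,v\big).
\]
The Euler operator $D=q\cdot\partial_q+z\partial_z$ satisfies $Du=uY$ and $D^2u=u(Y^2+Y)$. Hence
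\[
\nabla^2\Phi=\big(D^2+29D+\tfrac14\Delta(q)\partial_z^2\big)\Phi .
\]
Take the Fourier transform in $z$ and put $q=Q/k$. Then $D$ becomes $-1-k\partial_k$, with the derivative taken at fixed $Q$, and $\frac14\Delta(q)\partial_z^2$ becomes $-\pi^2\Delta/k^2$. Thus
\[
\nabla^2W=\Big(\big(k\partial_k-\tfrac{27}2\big)^2-\big(\tfrac{29}2\big)^2-\frac{\pi^2\Delta}{k^2}\Big)W,
\]
which is (iii).\qed

\section{Proof of Theorems \ref{thm:C} and \ref{thm:D}}\label{sec:CD}

\subsection{The archimedean factor}

\begin{lemma}\label{lem:zonal}
We have
\[
\frac{\varphi(\exp tH)}{\varphi(1)}={}_2F_1(3,5;8;-\sinh^2t)=105\int_0^1\frac{\tau^4(1-\tau)^2\,d\tau}{(1+\tau\sinh^2t)^3}.
\]
\end{lemma}

\begin{proof}
If $\alpha(H)\ne0$, the radial part of $X_\alpha X_{-\alpha}+X_{-\alpha}X_\alpha$ at $\exp tH$ is $\coth(t\alpha(H))\,\alpha^\vee$. The $56$ coroots with $\alpha(H)=1$ have sum $28H$. Lemma~\ref{lem:quad} with $Y=H$ thus shows that $y(t)=\varphi(\exp tH)$ satisfies
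\[
y''+(2\coth2t+14\coth t)y'+60y=0 .
\]
The solutions regular at $t=0$ are the multiples of the stated hypergeometric function. The second expression is Euler's integral.
\end{proof}

Let $\Delta(Q)>0$, and let $\mathfrak s_Q$ be the Lie algebra generated by $Z$, $\bar Z$ and $X_Q$. Over $\C$ the vector $Q$ is conjugate to a multiple of $(1,0,0,1)$, so $\mathfrak s_Q$ is a non-compact real form of $\mathfrak{sl}_3$. In $\mathfrak{sl}_3(\R)$ the invariant \eqref{=Delta} is never positive. Hence $\mathfrak s_Q\cong\mathfrak{su}(2,1)$.

Let $\vartheta$ be the Cartan involution that defines $K$. By \cite{Mos}, its restriction to the span of $Z,H,\bar Z$ extends to a Cartan involution of $\mathfrak s_Q$, and then to a Cartan involution $\vartheta'$ of $\fg$. We put $m_Q=(\vartheta'\vartheta)^{1/2}\in E_7(\R)$. Then $\mathfrak s_{m_Q^{-1}Q}$ is $\vartheta$-stable.

\begin{lemma}\label{lem:Wformula}
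Assume that either $Q=0$, or $\Delta(Q)>0$ and $m=m_Q$. Put
\[
\beta=1+\frac{\sqrt{\Delta(Q)}}{4k^2R^2},\qquad A=1-\tau+\tau\beta^2,\qquad r=4\pi kR^2\sqrt{A/\tau}.
\]
Then
\[
W(k,Q;a_Rm)=\frac{105\pi}4\,\varphi(1)R^2\int_0^1\tau^{7/2}(1-\tau)^2A^{-5/2}(3+3r+r^2)e^{-r}\,d\tau .
\]
\end{lemma}

\begin{proof}
A change of variable in \eqref{=W} gives, for all $Q$ and $m$,
\begin{equation}\label{=scale}
W(k,Q;a_Rm)=R^2\,W(kR^2,Rm^{-1}Q;1).
\end{equation}
Put $q=m^{-1}Q/(kR)$. In the standard representation of a $\vartheta$-stable $\mathfrak{su}(2,1)$, the element $u=\exp(X_q+zZ)$ is upper unitriangular. Its entries above the diagonal are $\zeta$, $-\bar\zeta$ and $iz-|\zeta|^2/2$, where $|\zeta|^4=\Delta(q)$. If $u\in K\exp(tH)K$, then $\operatorname{tr}(uu^*)=4\cosh^2t-1$, and so
\[
\cosh^2t=\beta^2+z^2/4 .
\]
For $Q=0$ the same formula holds by a computation in $\SL_2$. Now apply Lemma~\ref{lem:zonal} and the identity $\int_\R(1+x^2)^{-3}e^{-irx}dx=\frac\pi8(3+3r+r^2)e^{-r}$.
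\end{proof}

For $Q=0$ we have $A=1$ and $r\ge4\pi kR^2+2\pi kR^2(1-\tau)$. The factor $(1-\tau)^2$ then absorbs the polynomial in $r$. Together with \eqref{=CS} this gives, for all $Q$, all $k,R>0$ and all $g\in Ua_RE_7(\R)K$,
\begin{equation}\label{=bound}
|W(k,Q;g)|\ll R^2e^{-4\pi kR^2}\ll k^{-1}.
\end{equation}
In particular, $W(k,Q;\cdot)$ is bounded on $G$.

\begin{proof}[Proof of Theorem \ref{thm:C}(i)]
The integrand of \eqref{=profile} decays exponentially at both ends, by \eqref{=bound} and the decay of $K_{7/2}$. The operator $\cL$ is symmetric for $dk/k$, and it has eigenvalue $49/4$ on $K_{7/2}(\pi\sqrt\Delta/k)$. We insert a cutoff in $k$, use Theorem~\ref{thm:B}(iii) and remove the cutoff. This gives $\nabla^2\cW_Q=\frac14(49-841)\cW_Q=-198\cW_Q$. The dependence on $Rm^{-1}Q$ follows from \eqref{=scale}.

At $m=m_Q$, Lemma~\ref{lem:Wformula} expresses $\cW_Q$ as an integral over $k$ and $\tau$ of a positive function. Put $k=\kappa/R$. The exponent in the integrand is at least
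\[
R\big(4\pi\kappa+2\pi\sqrt\Delta/\kappa\big)
\]
in absolute value, with equality at $\tau=1$. The minimum over $\kappa$ is $4\sqrt2\pi\Delta^{1/4}R$. The other factors are bounded by powers of $R$ and $\kappa^{\pm1}$, which gives the upper bound. For the lower bound, restrict the integral to the points within distance $1/R$ of the minimum.
\end{proof}

\subsection{Fourier coefficients of the resolvent}
Fix a charge $Q$ such that $-\Delta$ is not a square. Put
\[
G_\nu=\big(\nu^2-(29/2)^2-\nabla^2\big)^{-1},\qquad
\mathcal D=\{\operatorname{Re}\nu>3/2\}\setminus\{\tfrac{11}2,\tfrac{19}2,\tfrac{29}2\}.
\]
By Proposition~\ref{prop:gap}, $G_\nu$ is holomorphic on the connected domain $\mathcal D$, and $\cE=G_{7/2}\eta^2$. If $F$ is smooth and square-integrable, then $\cF_Q[G_\nu F](g)$ is holomorphic on $\mathcal D$ by elliptic regularity.

For real $\nu>29/2$, the operator $G_\nu$ is convolution with a positive integrable Green's function on $G/K$. This function decays faster than any given exponential once $\nu$ is large. In this form $G_\nu$ also acts on bounded functions. It inverts $\nu^2-(29/2)^2-\nabla^2$ on those smooth $h$ for which $h$ and $\nabla^2h$ are bounded.

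Let $B_\nu(k)$ be $I_\nu(\pi\sqrt\Delta/k)$ if $\Delta>0$, and $J_\nu(\pi\sqrt{|\Delta|}/k)$ if $\Delta<0$. Let $y_\nu(k,k')$ be the solution of $\cL y=\nu^2y$ with $y=0$ and $k\partial_ky=1$ at $k=k'$. Then
\[
V_\nu(k;g)=\int_k^\infty y_\nu(k,k')\,\tW(k',Q;g)\,\frac{dk'}{k'}
\]
solves $(\nu^2-\cL)V_\nu=\tW$. The kernel $y_\nu$ is entire in $\nu$. For $1\le k\le k'$ it is bounded by a power of $k'/k$, by Gronwall's inequality. By \eqref{=bound} there is therefore a constant $M_0$, locally uniform in $\nu$, with
\begin{equation}\label{=V}
V_\nu(k;a_Rm)\ll_{Q,\nu}k^{M_0}e^{-4\pi kR^2}\qquad(k\ge1,\ R\ge1).
\end{equation}

\begin{lemma}\label{lem:ODE}
For real $\nu>29/2$ there is a function $A_\nu(g)$, independent of $k$, such that
\[
G_\nu\tW(k,Q;\cdot)(g)=B_\nu(k)A_\nu(g)+V_\nu(k;g).
\]
If $\Delta>0$ then
\begin{equation}\label{=A}
A_\nu(g)=\int_0^\infty K_\nu\big(\pi\sqrt\Delta/k\big)\tW(k,Q;g)\,\frac{dk}k .
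\end{equation}
\end{lemma}

\begin{proof}
Denote the left-hand side by $u(k)$. It is continuous, and it is $O(k^{-29/2})$ by \eqref{=bound}. For $\phi\in C_c^\infty(0,\infty)$ put $h=\int\phi\,\tW\,dk/k$. By Theorem~\ref{thm:B}(iii),
\[
\big(\nu^2-(29/2)^2-\nabla^2\big)h=\int\big((\nu^2-\cL)\phi\big)\,\tW\,\frac{dk}k .
\]
Both $h$ and the right-hand side are bounded on $G$. Applying $G_\nu$, we see that $(\nu^2-\cL)u=\tW$ weakly, and hence classically. Thus $u-V_\nu$ solves Bessel's equation and tends to zero as $k\to\infty$. It is therefore a multiple of $B_\nu$.

Let $\Delta>0$, and write $x=\pi\sqrt\Delta/k$ and $x'=\pi\sqrt\Delta/k'$. If $A_\nu$ is defined by \eqref{=A}, then
\[
B_\nu A_\nu+V_\nu=I_\nu(x)\int_0^kK_\nu(x')\tW\,\frac{dk'}{k'}+K_\nu(x)\int_k^\infty I_\nu(x')\tW\,\frac{dk'}{k'}.
\]
This function grows at most polynomially as $k\to0$, and so does $u$. Their difference is a multiple of $I_\nu(x)$, which grows exponentially. Hence the difference is zero.
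\end{proof}

\begin{prop}\label{prop:res}
Let $\Gamma'\subset\Gamma$ be a subgroup of finite index containing $U(\Z)$. Let $F\in L^2(\Gamma'\backslash G/K)$ be smooth and of moderate growth, and assume that
\[
\cF_Q[F]=\sum_{k\ge1}\epsilon_k\,w(k,Q)W(k,Q;\cdot)
\]
for a bounded sequence $\epsilon$. Put
\[
\cR^\epsilon_\nu=\sum_{k\ge1}\epsilon_kk^{27/2}w(k,Q)B_\nu(k),\qquad
\cV^\epsilon_\nu(g)=\sum_{k\ge1}\epsilon_kk^{27/2}w(k,Q)V_\nu(k;g).
\]
Then, for all large real $\nu$ and all $g=a_Rm$ with $R\geq1$,
\begin{equation}\label{=res}
\cF_Q[G_\nu F](g)=\cR^\epsilon_\nu A_\nu(g)+\cV^\epsilon_\nu(g).
\end{equation}
The function $\cV^\epsilon_\nu(g)$ is entire in $\nu$ and is $O_{Q,\nu}(e^{-4\pi R^2})$. If $Q$ is primitive, the series $\cR^\epsilon_\nu$ converges absolutely and locally uniformly for $\operatorname{Re}\nu>3/2$.
\end{prop}

\begin{proof}
By \eqref{=single}, we have $\sum_k|w(k,Q)W(k,Q;g)|\le\cF_0[\eta^2](g)$, and the right-hand side has moderate growth. For large $\nu$ we may therefore convolve term by term. Convolution commutes with $\cF_Q$, so Lemma~\ref{lem:ODE} gives \eqref{=res}. The two series converge separately, because $w(k,Q)=O(k^{18})$ and $B_\nu(k)=O(k^{-\operatorname{Re}\nu})$.

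The claims about $\cV^\epsilon_\nu$ follow from \eqref{=V}. For primitive $Q$, Theorem~\ref{thm:B}(ii) and the bound $|S_c|\le c^2$ give $k^{27/2}w(k,Q)=O_Q(k^{1/2})$. This proves the last claim.
\end{proof}

For $F=\eta^2$ we have $\epsilon_k=2$, and we omit the superscript $\epsilon$. If $Q$ is conjugate to $(1,0,b,n)$, then Theorem~\ref{thm:B}(ii) gives
\begin{equation}\label{=R}
\cR_{7/2}=2\sum_{s\mid n}s^{9/2}\sigma(s,b)\sum_{c\ge1}c^{-3/2}S_c(\Delta/s^2)B_{7/2}(sc).
\end{equation}
The inner sum is the series of Lemma~\ref{lem:Rad} for the discriminant $\Delta/s^2$.

\subsection{Proof of Theorem \ref{thm:C}(ii) and (iii)}
Let $\Delta>0$. The integral \eqref{=A} is entire in $\nu$, and $A_{7/2}=\frac\pi{\sqrt2}\Delta^{-7/4}\cW_Q$. By part (i), $A_{7/2}(m_Q)\ne0$. Thus \eqref{=res} at $g=m_Q$ continues $\cR_\nu$ to a meromorphic function on $\mathcal D$ that is regular at $\nu=7/2$. The identity \eqref{=res} then continues to $\nu=7/2$ for every $g=a_Rm$ with $R\ge1$. It becomes
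\[
\cF_Q[\cE]=-\mu(Q)\cW_Q+\cV_{7/2},\qquad \mu(Q):=-\frac\pi{\sqrt2}\,\Delta^{-7/4}\,\cR_{7/2}.
\]
This proves the estimate in (ii). The uniqueness of $\mu(Q)$ follows from the asymptotic formula in (i).

For primitive $Q$ the continuation of $\cR_\nu$ is given by the convergent series. By \eqref{=R} and Lemma~\ref{lem:Rad},
\[
\mu(Q)=\Delta^{-7/4}\sum_{s\mid n}s^{9/2}\sigma(s,b)\Big(\frac\Delta{s^2}\Big)^{7/4}\hat c(\Delta/s^2)=\sum_{s\mid n}s\,\sigma(s,b)\,\hat c(\Delta/s^2).
\]
This proves (iii).\qed

\subsection{Proof of Theorem \ref{thm:D}}
Since $-\Delta$ is positive and not a square, every discriminant $\Delta/s^2$ in \eqref{=R} is less than $-1$. Lemma~\ref{lem:Rad} gives $\cR_{7/2}=0$. It remains to show that this zero is not cancelled by a pole of $A_\nu$. For this we use a second source term.

Choose a prime $\ell>\sqrt{|\Delta|}$ with $\ell\nmid2\Delta$, such that $-\Delta\equiv j^2\pmod{4\ell}$ for some $j$. The sum $S_\ell(\Delta)$ is a Sali\'e sum times a Gauss sum, and $|S_\ell(\Delta)|=2\ell|\cos(\pi j/\ell)|\neq0$. Thus $w(\ell,Q)=\ell^{-15}S_\ell(\Delta)\ne0$. Also $B_{7/2}(\ell)\neq0$, since $J_{7/2}$ has no zeros in $(0,\pi]$.

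For an integer $M>2\ell$, define a function on $G$ by
\[
\eta'(g)=\sum_{k\equiv\ell\ (M)}\eta_k(g)=\frac1M\sum_{i\in\Z/M}e(-i\ell/M)\,\eta\big(\exp(iZ/M)g\big).
\]
It is invariant under the intersection $\Gamma'$ of the groups $\exp(-iZ/M)\Gamma\exp(iZ/M)$. This group has finite index in $\Gamma$ and contains $U(\Z)$. By Theorem~\ref{thm:A}, $F=|\eta'|^2$ lies in $L^2(\Gamma'\backslash G/K)$. By \eqref{=single}, Proposition~\ref{prop:res} applies to $F$, with $\epsilon_k=1$ for $k\equiv\pm\ell\pmod M$ and $\epsilon_k=0$ otherwise.

As $M\to\infty$, the absolutely convergent sum $\cR^\epsilon_{7/2}$ tends to its term $k=\ell$, which is non-zero. Fix $M$ such that $\cR^\epsilon_{7/2}\ne0$. Eliminating $A_\nu$ from the two instances of \eqref{=res} gives
\[
\cR^\epsilon_\nu\,\big(\cF_Q[G_\nu\eta^2]-\cV_\nu\big)=\cR_\nu\,\big(\cF_Q[G_\nu F]-\cV^\epsilon_\nu\big)
\]
for large real $\nu$. All terms are holomorphic on $\mathcal D$, since Proposition~\ref{prop:gap} applies to $\Gamma'$ as well. So the identity holds at $\nu=7/2$, where its right-hand side vanishes. We conclude that $\cF_Q[\cE]=\cV_{7/2}=O_Q(e^{-4\pi R^2})$.\qed

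\section{Detailed examples}\label{sec:ex}

\subsection{Diagonal charges}
Let $b=(b_1,b_2,b_3)$ be supported on the three variables of one monomial of $N$, with signs chosen so that $N(b)=b_1b_2b_3$. Up to signs, $b^\#=(b_2b_3,b_1b_3,b_1b_2)$.

For $b=(1,1,1)$ and $n=1$ we have $\Delta=3$ and $\mu(Q)=8$. The terms $|\eta_k|^2$ with $k=1,2,3$ contribute approximately $7.972$, $0$ and $0.027$ to this integer.

For $b=(1,1,-1)$ and $n=1$ we have $\Delta=-5$. The first non-zero terms of $\frac12\cR_{7/2}$ have $k=1,5,11$. They are approximately $0.0104$, $-0.0100$ and $-0.0004$, which illustrates the cancellation behind Theorem~\ref{thm:D}.

The number $\mu(Q)$ is not a function of $\Delta$ alone. The following three primitive charges have $n=0$ and $\Delta=32$.
\[
\begin{array}{c|ccc}
b&(1,1,8)&(1,2,4)&(2,2,2)\\\hline
\mu(Q)&\hat c(32)&\hat c(32)+2\,\hat c(8)&\hat c(32)+34\,\hat c(8)
\end{array}
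\]
The last one has $\gcd(b,n)=2$, and so lies outside the range of the microscopic formula of \cite{Sen}.

\subsection{Comparison with related results in the literature}\label{subsec:compar}
For the $\nabla^4R^4$ coupling, Bossard and Pioline \cite{BP} matched the abelian Fourier coefficients with the index of $1/4$-BPS states. Their expansion is compared with the Whittaker expansion in \cite[\S5.2]{GGKPS}. All charges in that expansion have $\Delta(Q)=0$, and the index grows polynomially.

The closest earlier work is \cite{BKP}. It starts from a proposed expression for the $\nabla^6R^4$ coupling as a divergent two-loop integral, which is defined by an analytic continuation argued at a physical level of rigour. From it the authors extract part of the Fourier expansion on $E_8$, including a $1/8$-BPS instanton measure for generic coefficients \cite[Appendix E.2]{BKP}. Thus the appearance of $\phi_{-2,1}$ was anticipated there. Theorems~\ref{thm:C} and~\ref{thm:D} do not use this proposal, and they control the whole Fourier coefficient. We do not prove that the two-loop expression equals $\cE$.

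For $\SL_2$, the analogue of \eqref{=Poisson} was solved by Green, Miller and Vanhove \cite{GMV2}. Series of Kloosterman sums and Bessel functions are classical in the Fourier expansion of the resolvent on $\SL_2$ \cite{Fay}, and \S\ref{sec:CD} follows that pattern. In the physics literature the Rademacher series for $\hat c$ has been derived from a path integral near the horizon, where the modulus is the order of an orbifold \cite{DGM}. In our derivation it is the character $k$ of the center of the Heisenberg group.

The divisibility conditions in \eqref{=sigma} already occur in \cite{MMS}, and in the multiple cover formula conjectured for abelian threefolds in \cite{BOPY}, with other weights. For $\gcd(b,n)>1$, formula \eqref{=mu} is a theorem about $\cE$, and its interpretation as a microscopic index is a prediction.

\begin{thebibliography}{GGKPS}

\bibitem[BC]{BC} D.~Barbasch and D.~Ciubotaru, \emph{Whittaker unitary dual of affine graded Hecke algebras of type $E$}, Compos. Math. \textbf{145} (2009), arXiv:0708.4036.

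\bibitem[BCP]{BCP} D.~Barbasch, D.~Ciubotaru and A.~Pantano, \emph{Unitarizable minimal principal series of reductive groups}, Contemp. Math. \textbf{472} (2008), arXiv:0804.1937.

\bibitem[BKP]{BKP} G.~Bossard, A.~Kleinschmidt and B.~Pioline, \emph{1/8-BPS couplings and exceptional automorphic functions}, SciPost Phys. \textbf{8} (2020), arXiv:2001.05562.

\bibitem[BP]{BP} G.~Bossard and B.~Pioline, \emph{Exact $\nabla^4R^4$ couplings and helicity supertraces}, JHEP \textbf{01} (2017), arXiv:1610.06693.

\bibitem[BJ]{BJ} A.~Braverman and A.~Joseph, \emph{The minimal realization from deformation theory}, J. Algebra \textbf{205} (1998).

\bibitem[BR]{BR} K.~Bringmann and O.~Richter, \emph{Zagier-type dualities and lifting maps for harmonic Maass--Jacobi forms}, Adv. Math. \textbf{225} (2010).

\bibitem[Bru]{Bru} J.~H.~Bruinier, \emph{Borcherds products on $O(2,l)$ and Chern classes of Heegner divisors}, Lecture Notes in Math. 1780, Springer, 2002.

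\bibitem[BOPY]{BOPY} J.~Bryan, G.~Oberdieck, R.~Pandharipande and Q.~Yin, \emph{Curve counting on abelian surfaces and threefolds}, Algebr. Geom. \textbf{5} (2018).

\bibitem[DGM]{DGM} A.~Dabholkar, J.~Gomes and S.~Murthy, \emph{Nonperturbative black hole entropy and Kloosterman sums}, JHEP \textbf{03} (2015), arXiv:1404.0033.

\bibitem[EZ]{EZ} M.~Eichler and D.~Zagier, \emph{The theory of Jacobi forms}, Birkh\"auser, 1985.

\bibitem[Fay]{Fay} J.~Fay, \emph{Fourier coefficients of the resolvent for a Fuchsian group}, J. Reine Angew. Math. \textbf{293/294} (1977).

\bibitem[GRS]{GRS} D.~Ginzburg, S.~Rallis and D.~Soudry, \emph{On the automorphic theta representation for simply laced groups}, Israel J. Math. \textbf{100} (1997).

\bibitem[GGKPS]{GGKPS} D.~Gourevitch, H.~P.~A.~Gustafsson, A.~Kleinschmidt, D.~Persson and S.~Sahi, \emph{Fourier coefficients of minimal and next-to-minimal automorphic representations of simply-laced groups}, Canad. J. Math. \textbf{74} (2022).

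\bibitem[GMV1]{GMV} M.~B.~Green, S.~D.~Miller and P.~Vanhove, \emph{Small representations, string instantons, and Fourier modes of Eisenstein series}, J. Number Theory \textbf{146} (2015).

\bibitem[GMV2]{GMV2} M.~B.~Green, S.~D.~Miller and P.~Vanhove, \emph{$SL(2,\Z)$-invariance and D-instanton contributions to the $D^6R^4$ interaction}, Commun. Number Theory Phys. \textbf{9} (2015).

\bibitem[GKZ]{GKZ} B.~Gross, W.~Kohnen and D.~Zagier, \emph{Heegner points and derivatives of $L$-series. II}, Math. Ann. \textbf{278} (1987).

\bibitem[GNPW]{GNPW} M.~G\"unaydin, A.~Neitzke, B.~Pioline and A.~Waldron, \emph{BPS black holes, quantum attractor flows and automorphic forms}, Phys. Rev. D \textbf{73} (2006), 084019.

\bibitem[KP]{KP} D.~Kazhdan and A.~Polishchuk, \emph{Minimal representations: spherical vectors and automorphic functionals}, in Algebraic groups and arithmetic, Tata Inst. Fund. Res., 2004, arXiv:math/0209315.

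\bibitem[Kna]{Kna} A.~W.~Knapp, \emph{Representation theory of semisimple groups}, Princeton Univ. Press, 1986.

\bibitem[Koh]{Koh} W.~Kohnen, \emph{Modular forms of half-integral weight on $\Gamma_0(4)$}, Math. Ann. \textbf{248} (1980).

\bibitem[Kru]{Kru} S.~Krutelevich, \emph{Jordan algebras, exceptional groups, and Bhargava composition}, J. Algebra \textbf{314} (2007).

\bibitem[MMS]{MMS} J.~Maldacena, G.~Moore and A.~Strominger, \emph{Counting BPS black holes in toroidal type II string theory}, arXiv:hep-th/9903163.

\bibitem[MW]{MW} C.~M{\oe}glin and J.-L.~Waldspurger, \emph{Spectral decomposition and Eisenstein series}, Cambridge Univ. Press, 1995.

\bibitem[Mos]{Mos} G.~D.~Mostow, \emph{Some new decomposition theorems for semi-simple groups}, Mem. Amer. Math. Soc. \textbf{14} (1955).

\bibitem[Pio]{Pio} B.~Pioline, \emph{BPS black hole degeneracies and minimal automorphic representations}, JHEP \textbf{08} (2005), 071.

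\bibitem[Sen]{Sen} A.~Sen, \emph{U-duality invariant dyon spectrum in type II on $T^6$}, JHEP \textbf{08} (2008), arXiv:0804.0651.

\bibitem[SSY]{SSY} D.~Shih, A.~Strominger and X.~Yin, \emph{Counting dyons in $\mathcal N=8$ string theory}, JHEP \textbf{06} (2006), 037.

\end{thebibliography}

\end{document}
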